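# Determination of the Crystal Field in Holmium Trifluoride from NMR Alone

Claude

*Autonomous unpublished manuscript*

## Abstract

Warner used the NMR of $^{165}$Ho in HoF$_3$ and YF$_3$ to test 15 crystal-field parameters taken from optical spectroscopy. We prove that NMR by itself determines these parameters. There are three results.

(1) The two magnetically inequivalent holmium sites give two spectra when the field is tilted within the $a$-$c$ plane. For all but finitely many tilt angles, and for a generic crystal field, any interval of this one sweep fixes all 15 parameters, up to exchange of the sites. The spectra need not be assigned, and 16 field values suffice.

(2) If the field can also be rotated, no genericity is needed. Rotation in the $a$-$c$ plane fixes the 15 parameters whenever $M^6_6\neq0$. Rotation in three dimensions fixes all 27 parameters of a site of any symmetry. The vector moment follows from an explicit formula with an error bound.

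(3) Results (1) and (2) treat the hyperfine interaction to first order. For the full 136-dimensional Hamiltonian, we prove uniqueness from 27 sweeps, under a non-crossing condition.

These are uniqueness theorems. No new measurements or parameter values are reported.

## 1 Introduction

A rare-earth ion at a site of low symmetry has between 15 and 27 crystal-field parameters. They are normally fitted to as many electronic levels as can be observed. Low-temperature NMR sees only the ground state, and so it has mostly served as a test of such fits.

### 1.1 Holmium trifluoride

Warner [1] measured the field dependence of the holmium hyperfine splitting and resolved separate spectra from the two inequivalent sites. Calculations with the optical parameters of Sharma *et al* [2] missed his dipolar splittings by 2–3%. He judged that NMR alone is usually insufficient to fix a crystal field, and called for a fuller set of electronic levels. We show that, in principle, no excited level has to be observed.

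### 1.2 Crystal-field determination

Later work combines several kinds of data. Horvath *et al* [3] fitted 34 parameters, 27 of them crystal-field parameters, to 95 data points for Er$^{3+}$:Y$_2$SiO$_5$. Related analyses for holmium are given by Mothkuri *et al* [4] and Beckert *et al* [5]. These are numerical fits. Scheie [6] has shown that quite different parameters can fit neutron data equally well. We know of no global uniqueness theorem for NMR data. General results on Hamiltonian reconstruction use richer information, such as correlation functions [7] or dynamical structure factors [8].

We borrow three ideas.

- Energy levels are sheets of an analytic function, so one level can be continued into others [9, 10].
- A convex function that is bounded below is fixed, up to a constant, by the norm of its gradient [11], and stably so [12].
- Dimension counting reduces a continuum of measurements to finitely many [13].

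Chapter 2 sets out the model and chapter 3 analyses a single sweep. Chapter 4 proves results (1) and (2). Result (3) is in appendix A.

## 2 Theory

We consider a magnetically dilute crystal, such as 1%Ho:YF$_3$, and neglect $J$-mixing, as in [1]. Energies are expressed as frequencies. The free-ion constants and the applied field are taken as known.

Data *determine* a crystal field $V$ if no other $\tilde V$ of the same site symmetry reproduces them. Nothing further is assumed about $\tilde V$. *Generic* means outside a closed set of measure zero.

### 2.1 The Hamiltonian

With $\mathbf b=g_J\mu_B\mathbf B/h$, the electronic Hamiltonian is

$$\mathcal H=V+\mathbf b\cdot\mathbf J,\qquad V=\sum_{k=2,4,6}p_k(\mathbf J).\tag{1}$$

Here $p_k$ is a real homogeneous harmonic polynomial of degree $k$, symmetrized in the components of $\mathbf J$. Its spherical-harmonic coefficients are non-zero multiples of the parameters $M^k_q$ of [1]. Only ranks $k\le2J$ are included, and $V$ is traceless.

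At a $C_{1h}$ site, $p_k$ is even in $z$, the normal to the mirror plane. It then has $k+1$ coefficients, making 15 in all. In HoF$_3$ the mirror plane is $a$-$c$. Let $\mathbf n(\varphi)$ be the unit vector in this plane at angle $\varphi$ from $a$, and let $\mathbf t=d\mathbf n/d\varphi$. We write $p_k(\varphi)$ for $p_k(\mathbf n(\varphi))$.

The crystal field $\bar V$ of the second site has conjugate parameters [1]. A field at $\varphi$ on that site is equivalent to a field at $-\varphi$ on the first. For a field in the plane, a non-degenerate state has $\langle J_z\rangle=0$, by reflection combined with time reversal.

### 2.2 Dipolar splitting

Let $E(\mathbf b)$ be the ground-state energy, so that $\langle\mathbf J\rangle=\nabla E$. To first order, the nuclear dipolar Hamiltonian is $(A\langle\mathbf J\rangle-\kappa\mathbf b)\cdot\mathbf I$, where $\kappa=g_I\mu_N/g_J\mu_B$. The dipolar splitting, called $a_t$ in [1], is therefore

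$$a(\mathbf b)=|A\langle\mathbf J\rangle-\kappa\mathbf b|.\tag{2}$$

We assume $A>0$ and $\kappa>0$. For holmium, $A\approx812$ MHz and $\kappa\approx5\times10^{-4}$.

### 2.3 High-field expansion

Put $\mathbf b=\rho\mathbf n$ and use the eigenstates $|M\rangle$ of $J_n=\mathbf n\cdot\mathbf J$. For large complex $\rho$, the eigenvalues are simple and have convergent expansions [14]:

$$\lambda_M=M\rho+u_M+\frac{w_M}{\rho}+\dots,\qquad u_M=\sum_kt_k(M)\,p_k(\mathbf n),\qquad w_M=\sum_{M'\ne M}\frac{|V_{MM'}|^2}{M-M'}.\tag{3}$$

Every coefficient is a polynomial in $V$. The form of $u_M$ is the Wigner–Eckart theorem, with $t_k(M)=\langle M|T^k_0|M\rangle$. This is a polynomial in $M^2$ of degree exactly $k/2$, and

$$t_k(\pm J)=\frac{(2J)!}{2^k(2J-k)!}\neq0.$$

The expansion is used only in proofs. The measurements may be made at ordinary fields.

### 2.4 Level crossings

Bruno [15] gives sum rules for the fields at which levels of (1) cross. We need to know that these fields are finite in number.

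**Lemma 1.** *For every $V$, the Hamiltonian (1) has a degenerate level at only finitely many real fields.*

*Proof.* Consider the algebraic set of $(\lambda,\mathbf b)\in\mathbb C^4$ for which $\lambda-V-\mathbf b\cdot\mathbf J$ has nullity at least two. Suppose it is unbounded. Dividing by the norm and taking a limit gives $(\lambda,\mathbf b)\ne0$ such that $\lambda-\mathbf b\cdot\mathbf J$ has nullity at least two.

In the $J_z$ basis this matrix is tridiagonal. Either one of its off-diagonals has no zero entry, or it is diagonal with distinct entries, or it is a non-zero scalar. In each case the nullity is at most one. The set is therefore bounded, and a bounded complex algebraic set is finite. ∎

Call this finite set of fields $D$. The functions $E$ and $a^2$ are analytic off $D$. The complement of $D$ is connected, both in space and in any plane.

## 3 Field sweeps

Equation (2) combines the longitudinal and transverse moments in one number. We first show that a sweep separates them. We then prepare the coefficients $w_M$ for use in chapter 4.

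### 3.1 Separation of the moment

**Theorem 1.** *Suppose that $V$ and $\tilde V$ give the same $a$ on an interval of a sweep along $\mathbf n$, where both ground states are non-degenerate. Then $E-\tilde E$ is constant on the interval. Any analytic continuation that carries $E$ into $\lambda_M$ carries $\tilde E$ into $\tilde\lambda_M$, with the same $M$.*

*Proof.* Both Hamiltonians have simple eigenvalues outside a finite set of complex $\rho$. Avoiding this set, we can continue $E$ and its spectral projector $\Pi$ along any path. We can therefore also continue

$$a^2=\sum_i\big(A\operatorname{tr}(\Pi J_i)-\kappa\rho n_i\big)^2 .$$

The identity $a^2=\tilde a^2$ persists along the path. On the branch $\lambda_M$ we have $\Pi=|M\rangle\langle M|+O(1/\rho)$, so

$$a^2=\kappa^2\rho^2-2A\kappa M\rho+O(1).$$

Thus $a^2$ identifies $M$, which proves the second assertion.

By (3), every branch of $E-\tilde E$ is now bounded at infinity. The branches are finite in number. They are also bounded on bounded sets, since eigenvalues are bounded by matrix norms. Their elementary symmetric functions are single-valued and bounded, and hence constant by Liouville's theorem. So $E-\tilde E$ is a root of a fixed polynomial, and is constant. ∎

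The sweep thus fixes the longitudinal moment $dE/d\rho$. By (2), it also fixes the magnitude of the transverse moment.

### 3.2 Connection of the levels

**Lemma 2.** *Let $J\ge3/2$ and fix $\mathbf n$ in the mirror plane. For generic $V$ of $C_{1h}$ symmetry, $E$ can be continued into every $\lambda_M$.*

*Proof.* Let $S$ be the set of labels reached. The sum $\sum_{M\in S}\lambda_M$ extends to an entire function of linear growth, so it is linear in $\rho$. Its coefficients of $\rho^{-1},\rho^{-2},\dots$ are polynomials in $V$, and they must all vanish. It suffices to show that, for each non-empty proper subset $S$, one of these polynomials is not identically zero.

Take
$$V=J_n^2-\tfrac13J(J+1)+\epsilon W,\qquad W=J_nJ_t+J_tJ_n+J_t^2-J_z^2 .$$
The coefficient of $\epsilon^2$ in the sum is

$$\sum_{M\in S,\;M'\notin S}\frac{|W_{MM'}|^2}{(M-M')(\rho+M+M')}.$$

The elements of $W$ are non-zero when $|M-M'|=2$, and when $|M-M'|=1$ with $M+M'\ne0$. All other elements vanish. These pairs link all the labels, so the sum has at least one term. Different pairs have different values of $M+M'$, so the poles cannot cancel. The sum is therefore not linear. ∎

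### 3.3 Second-order shifts

Replacing $z^2$ by $-x^2-y^2$ turns $p_k$ into a binary form $G_k(x,y)$ of degree $k$. A non-zero harmonic polynomial is never divisible by $r^2$, so this map is injective. It is bijective because both spaces have dimension $k+1$.

For a binary form $G$ of degree $d$, define

$$g(\varphi,\chi)=G\big(\mathbf n(\varphi)+i\cos\chi\,\mathbf t(\varphi)\big)=\sum_{q=0}^d\gamma_q(\varphi)\cos q\chi,\qquad (RG)(\varphi)=\gamma_0(\varphi).$$

Thus $RG$ is the average of $g$ over $\chi$, and it is real when $G$ is real. At fixed $\varphi$, the map $G\mapsto g$ preserves products. It is a bijection from complex forms onto cosine polynomials of degree at most $d$.

Euler's identity gives $\partial_\varphi g=-i(d\cos\chi-\sin\chi\,\partial_\chi)g$. The bracketed operator acts as

$$\cos q\chi\;\mapsto\;\tfrac12(d+q)\cos(q-1)\chi+\tfrac12(d-q)\cos(q+1)\chi .$$

Consequently, for $j\le d$,

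$$(RG)^{(j)}=(\text{non-zero constant})\,\gamma_j+(\text{a combination of }\gamma_0,\dots,\gamma_{j-1}).\tag{4}$$

In particular $R$ is injective. For even $d$, it therefore maps onto the trigonometric polynomials of degree at most $d/2$ in $2\varphi$.

The shift $w_M$ is quadratic in $V$. Write $w_M(V,U)$ for the associated symmetric bilinear form.

**Lemma 3.** *Let $V$ and $U$ have $C_{1h}$ symmetry, ranks $k$ and $l$, and binary forms $G$ and $H$. For a field in the mirror plane, $w_M(V,U)$ is a polynomial in $M$ of degree at most $k+l-1$. Its coefficient of $M^{k+l-1}$ is*

$$-\tfrac12(k+l)\big[R(GH)-RG\,RH\big].\tag{5}$$

*Moreover, $RG$ is a fixed non-zero multiple of $p_k(\varphi)$.*

*Proof.* Put $J_\pm=J_t\pm iJ_z$. Both operators are real in the $J_n$ basis. The part of $V$ that raises $M$ by $q$ is $J_+^qs_q(J_n)$, where $s_q$ is a polynomial of degree at most $k-q$. Let $\pi_q$ be its coefficient of that degree, and let $\pi_q^U$ be the corresponding coefficient for $U$.

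Commutators lower the degree, and $J_+J_-=-J_n^2$ up to terms of lower degree. The $\pi_q$ can therefore be read off by substituting $J_n\to1$ and $J_\pm\to ie^{\pm i\chi}$. This gives

$$g=\pi_0+2\sum_{q>0}i^q\pi_q\cos q\chi .$$

Here $\pi_0$ is the leading coefficient of $t_k(M)p_k(\varphi)$, which proves the last assertion.

The product $\Gamma_q(M)=V_{M+q,M}U_{M+q,M}$ equals

$$s_q(M)\,s_q^U(M)\prod_{j=0}^{q-1}(J-M-j)(J+M+j+1).$$

This polynomial vanishes when exactly one of the two labels lies outside the manifold. Its coefficient of $M^{k+l}$ is $(-1)^q\pi_q\pi_q^U$. Hence

$$w_M(V,U)=\sum_{q>0}\frac{\Gamma_q(M-q)-\Gamma_q(M)}{q}$$

has coefficient $-(k+l)\sum_{q>0}(-1)^q\pi_q\pi_q^U$ at $M^{k+l-1}$. This is (5). ∎

### 3.4 Two symmetric directions

For a binary form $G$, let $LG$ denote the four numbers $RG(\pm\varphi_0)$ and $(RG)'(\pm\varphi_0)$.

**Lemma 4.** *For all but finitely many $\varphi_0\in(0,\pi/2)$, the following holds. If $\Delta$ is a non-zero sextic form with $L\Delta=0$, the linear map $U\mapsto L(\Delta U)$ on sextic forms has rank four.*

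*Proof.* Replace the components of $L$ by divided differences on the nodes $\varphi_0,\varphi_0,-\varphi_0,-\varphi_0$. For $\varphi_0\ne0$ this is an invertible change. The new components are entire in $\varphi_0$. At $\varphi_0=0$ they become multiples of the derivatives of $RG$ of orders 0 to 3.

Work over $\mathbb C$. Failure means that there are $\Delta\ne0$ and $\mu\in\mathbb C^4\setminus\{0\}$ such that $L\Delta=0$ and $\mu\cdot L(\Delta U)=0$ for all $U$. These equations are homogeneous in $\Delta$ and in $\mu$. By elimination theory, they are solvable exactly where certain polynomials in their coefficients all vanish. The exceptional $\varphi_0$ are thus the common zeros of a family of entire functions. It suffices to show that $\varphi_0=0$ is not exceptional.

At $\varphi_0=0$, identify forms with cosine polynomials. By (4), $L\Delta=0$ means that $\Delta$ contains only the harmonics 4, 5 and 6. Also by (4), $\mu\cdot L$ is the average against a non-zero cosine polynomial $\ell$ of degree at most 3. Failure would mean that $\Delta\ell$ contains no harmonic from 0 to 6.

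Let $q_1$ be the lowest harmonic in $\Delta$, and $q_2$ the highest in $\ell$. Only this pair contributes to the harmonic $q_1-q_2$ of the product, so that harmonic is present. Since $1\le q_1-q_2\le6$, failure is impossible. ∎

## 4 Holmium trifluoride

We now apply these results to the two holmium sites. Unassigned spectra cannot distinguish $V$ from $\bar V$, since the exchange merely relabels the sites. We show that this is the only ambiguity.

### 4.1 Two spectra

**Theorem 2.** *Let $J\ge6$ and let the site symmetry be $C_{1h}$. For all but finitely many $\varphi_0\in(0,\pi/2)$, and for generic $V$, the following holds. The unordered pair of dipolar splittings of the two sites, on any interval of a sweep along $\mathbf n(\varphi_0)$, determines $V$ up to $V\leftrightarrow\bar V$.*

*Proof.* Exclude $\pi/4$ and the exceptional angles of Lemma 4. Let $\tilde V$ give the same pair. Restrict to a subinterval on which all four squared splittings are analytic. After exchanging the sites of $\tilde V$ if necessary, we then have $a=\tilde a$ at both $\varphi_0$ and $-\varphi_0$.

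*Step 1: the information in the sweep.* Take $V$ to satisfy Lemma 2 in both directions. By Theorem 1, in each direction $\lambda_M-\tilde\lambda_M$ is the same constant for every $M$. The constant is zero because the Hamiltonians are traceless.

By (2), the transverse moments $\langle J_t\rangle$ agree up to a sign $\sigma_\pm$, one for each direction. This relation continues to every branch, where $\langle J_t\rangle=\rho^{-1}\partial_\varphi\lambda_M$. The $t_k$ are linearly independent, so (3) gives, at $\pm\varphi_0$,

$$\tilde p_k=p_k,\qquad\tilde w_M=w_M,\qquad\tilde p_k'=\sigma_\pm p_k',\qquad\tilde w_M'=\sigma_\pm w_M'.\tag{6}$$

There are at least 13 values of $M$. The relations for $w_M$ therefore hold for each coefficient of the polynomials in Lemma 3.

*Step 2: the signs and rank 2.* Write $p_2=c_0+c\cos2\varphi+s\sin2\varphi$ and $D_\pm=p_2'(\pm\varphi_0)$. The difference $p_2(\varphi_0)-p_2(-\varphi_0)$ fixes $s$. It therefore fixes $D_++D_-=4s\cos2\varphi_0$. By (6),

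$$\sigma_+D_++\sigma_-D_-=D_++D_- .$$

Generically

$$D_+D_-(D_++D_-)\ne0,\tag{7}$$

and then $\sigma_+=\sigma_-=1$.

Each $\tilde p_k-p_k$ now has double zeros at $\pm\varphi_0$. These are four independent conditions on a trigonometric polynomial of degree 2 or 3 in $2\varphi$, and they force one of degree 1 to vanish. Hence $\tilde G_2=G_2$. The difference $\tilde G_4-G_4$ lies in a one-dimensional space, and $\Delta=\tilde G_6-G_6$ lies in a three-dimensional space.

*Step 3: rank 6.* Only rank 6 contributes to the $M^{11}$ coefficient of $w_M$. Equations (5) and (6) give $L(\tilde G_6^2)=L(G_6^2)$, that is,

$$L\big(\Delta(2G_6+\Delta)\big)=0 .$$

For each $\Delta\ne0$, Lemma 4 confines $G_6$ to an affine space of dimension $7-4=3$. The pairs $(\Delta,G_6)$ with $\Delta\ne0$ thus form a semialgebraic set of dimension at most 6. Its projection to the seven-dimensional space of $G_6$ has dimension at most 6, and so does the closure of that projection [16]. For generic $G_6$, therefore, $\Delta=0$.

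*Step 4: rank 4.* It remains to consider $\tilde G_4-G_4=xK$, where $K$ is a fixed non-zero quartic with $LK=0$. By Lemma 3, the $M^9$ coefficient of $\tilde w_M-w_M$ at $\varphi_0$ is $-10x\,R(KG_6)(\varphi_0)$. This must vanish.

The linear functional $G_6\mapsto R(KG_6)(\varphi_0)$ is not zero. Indeed, it is positive on the complex sextic whose cosine polynomial is the conjugate of that of $K$. It is therefore non-zero for generic real $G_6$, and $x=0$. ∎

The optical parameters in [1] have $M^2_2=(-287.18-392.36i)$ K. For these, (7) fails only at tilts of $45^\circ$ and of about $26.9^\circ$ and $63.1^\circ$. We have not checked the other genericity conditions for this parameter set. The next theorem avoids them.

### 4.2 Rotation of the field

**Theorem 3.**

*(a) For every $J$ and every $V$, the splitting $a$ on any non-empty open set of fields determines $V$.*

*(b) For $J\ge3$ and every $V$ of $C_{1h}$ symmetry with $M^6_6\ne0$, the splitting on any non-empty open subset of the mirror plane determines $V$.*

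*If the spectra of two sites are unassigned, the conclusions hold up to their exchange.*

*Proof.* Two sites are handled by shrinking the open set, as in Theorem 2. By Lemma 1 and the identity theorem, the data fix $a$ throughout space, or throughout the plane, apart from finitely many points.

*Recovery of the energy.* This step adapts the gradient-flow argument of [11, 12]. Define

$$\Phi(\mathbf b)=A[E(0)-E(\mathbf b)]+\tfrac12\kappa|\mathbf b|^2 .$$

The energy $E$ is concave, and it is even by time reversal. So $\Phi$ is convex, $\Phi\ge\kappa|\mathbf b|^2/2$, and $a=|\nabla\Phi|$. We claim that

$$\Phi(\mathbf b)=\inf\int_0^{\mathbf b}a(\mathbf x)\,|d\mathbf x|.\tag{8}$$

The infimum is over piecewise smooth paths in $|\mathbf x|\le|\mathbf b|$ that meet $D$ finitely often. In case (b) the paths lie in the plane, as does $\nabla\Phi$.

Every such integral is at least $\Phi(\mathbf b)$. For the converse, follow steepest descent from $\mathbf b$. Along this path the integral equals the drop in $\Phi$. Convexity gives $\mathbf x\cdot\nabla\Phi\ge\Phi$, so $|\mathbf x|$ decreases and $a\ge\Phi/|\mathbf b|$.

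If the path reaches a non-zero point of $D$, take an arbitrarily short step towards the origin and resume. This lowers $\Phi$, so each such point is met at most once. After a finite length, $\Phi$ falls below any given $\eta>0$. Then $|\mathbf x|^2<2\eta/\kappa$, and a straight segment to the origin costs arbitrarily little because $a$ is bounded. This proves (8). Hence $E$ is known up to a constant.

*Case (a).* Up to that constant, we obtain

$$\lim_{\rho\to\infty}[E(\rho\mathbf n)+J\rho]=\sum_kt_k(J)\,p_k(\mathbf n).$$

Projection onto spherical harmonics gives every parameter.

*Case (b).* Shift $\tilde V$ by a constant so that $\tilde E=E$ on the plane. By analyticity, one irreducible factor $F(\lambda,b_x,b_y)$ of $\det(\lambda-\mathcal H)$ vanishes identically at $\lambda=E$. Take it monic in $\lambda$. Its degree $d$ in $\lambda$ equals its total degree, since this is true of the determinant. The corresponding factor for $\tilde V$ shares a root with $F$ at every field. Their resultant vanishes, so the two factors coincide.

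At large $\rho$, the roots of $F$ are the $\lambda_M$ with $M$ in a set $S$ of size $d$. This set contains $-J$ and, by continuity, does not depend on $\varphi$. Let $F_{d-1}$ be the homogeneous part of $F$ of degree $d-1$. Substitution of (3) gives

$$u_M(\varphi)=-\frac{F_{d-1}(M,\mathbf n(\varphi))}{\prod_{M'\in S\setminus\{M\}}(M-M')},\qquad M\in S.\tag{9}$$

The right side has trigonometric degree at most $d-1$. Since $M^6_6\ne0$, the function $u_{-J}$ contains $e^{6i\varphi}$. Hence $d\ge7$, and $S$ supplies at least four different values of $M^2$.

Equation (9) holds for both crystal fields. Thus $\sum_kt_k(M)[p_k(\varphi)-\tilde p_k(\varphi)]$, less a constant, is a cubic in $M^2$ with four zeros. It vanishes identically, so $p_k(\varphi)=\tilde p_k(\varphi)$ for each $k$. By Lemma 3 and the injectivity of $R$, $V=\tilde V$. ∎

The optical parameters have $|M^6_6|\approx586$ K, so they satisfy the condition in (b). This covers the rotation experiment proposed in [1].

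Formula (8) is also stable. If $a$ is measured within a factor $1\pm\varepsilon$ on a ball or disc about zero field, then (8) gives $\Phi$ there within the same factor. For any unit vector $\mathbf e$ and step $s>0$, convexity gives

$$\frac{\Phi(\mathbf b)-\Phi(\mathbf b-s\mathbf e)}{s}\le\mathbf e\cdot(\kappa\mathbf b-A\langle\mathbf J\rangle)\le\frac{\Phi(\mathbf b+s\mathbf e)-\Phi(\mathbf b)}{s}.$$

The canting of the moment can thus be bounded from NMR without fitting a crystal field.

### 4.3 Number of measurements

**Corollary.** *Fix $V$ as in Theorem 2 or Theorem 3(b). Almost every choice of 16 fields from the measured region determines it, up to exchange of sites. In Theorem 3(a), almost every choice of 28 fields suffices.*

*Proof.* Let $P$ be the number of parameters and $r$ the dimension of the region, which we may take to be a ball. For each inequivalent $\tilde V$, consider the fields at which it reproduces the data or has a degenerate level. This set is semialgebraic and has no interior, so its dimension is at most $r-1$.

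The tuples consisting of $\tilde V$ and $P+1$ such fields form a semialgebraic set of dimension at most

$$P+(P+1)(r-1)=(P+1)r-1.$$

Its projection to the space of $P+1$ fields has measure zero. ∎

### 4.4 Summary

Within the ground-manifold model, the dipolar splitting contains the whole crystal field. The doubling of the spectrum found by Warner allows one sweep to sample two directions at a single site, and this is generically enough. The determination uses neither optical levels nor the antishielding ratio, which had to be borrowed from another host in [1].

### 4.5 Further work

The main open question is precision. The proofs use analytic continuation, which may amplify noise severely. Only formula (8) has an explicit error bound, and it needs data down to zero field.

Theorem 2 requires a known tilt within the mirror plane, whereas the tilt in [1] was accidental. Unknown tilts and sweeps exactly along $a$ are not covered. Nor are the molecular fields of concentrated HoF$_3$.

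## Appendix A: The electronic-nuclear Hamiltonian

For $J=8$ and $I=7/2$, the full Hamiltonian is

$$V+\mathbf b\cdot(\mathbf J-\kappa\mathbf I)+\mathcal K+Q,$$
$$\mathcal K=A\,\mathbf J\cdot\mathbf I+C\big[3(\mathbf J\cdot\mathbf I)^2+\tfrac32\mathbf J\cdot\mathbf I-J(J+1)I(I+1)\big].$$

The constants $A$, $C\ne0$ and $\kappa<1/14$ are known. The extra-ionic quadrupole term $Q$ is an unknown traceless quadratic form in $\mathbf I$.

Choose 27 directions whose values determine any sum of harmonics of degrees 2, 4 and 6. Almost any choice will do, and for $C_{1h}$ symmetry 15 directions suffice.

**Theorem 4.** *Suppose the exact spacings of the lowest eight levels of one site are known on an interval of each sweep. Suppose also that, in the true system, the eighth and ninth levels do not meet on that interval or at any higher field along the sweep. Then the data determine $V$ and $Q$.*

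*Proof.* By Rellich's theorem, the levels can be labelled analytically along the real $\rho$ axis [14]. Equal spacings on an interval therefore persist to infinity. There the branches are labelled $(M,m)$ and have slopes $M-\kappa m$. The true branches have $M=-8$.

Since $14\kappa<1$, equal differences of slopes force the eight branches of any competitor to share one value of $M$ and to have the same labels $m$. In the constant term of a level, the part odd in $m$ is $AMm$. So the competitor also has $M=-8$. The coefficient of $m^2$ then gives $Q(\mathbf n)$ in each direction, and hence $Q$.

Now let $Y$ be the field-independent part of the Hamiltonian. For a state $\alpha$, the coefficient of $\rho^{-2}$ is

$$\sum_{\beta\ne\alpha}\frac{|Y_{\beta\alpha}|^2(Y_{\beta\beta}-Y_{\alpha\alpha})}{d_\beta^2}+\sum_{\substack{\beta,\gamma\ne\alpha\\ \beta\ne\gamma}}\frac{Y_{\alpha\beta}Y_{\beta\gamma}Y_{\gamma\alpha}}{d_\beta d_\gamma},$$

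where $d_\beta$ is the slope of $\beta$ minus that of $\alpha$. The state $\alpha=(-8,m)$ is coupled to three families of states:

- $(-8+r,m)$, through an element $V_r$;
- $(-8+r,m-r)$ for $r=1,2$, through an element $\mathcal K_r(m)$;
- $(-8,m\pm r)$ for $r=1,2$, through $Q$.

The terms that depend on $V$ are of four kinds.

1. Terms cubic in $V$ do not depend on $m$.

2. Terms containing $|V_r|^2$ and a diagonal element of $\mathcal K$ are at most quadratic in $m$.

3. Terms containing one element each of $V$, $\mathcal K$ and $Q$ involve the polynomial $g_r(m)=Q_{m,m-r}\mathcal K_r(m)$, of degree at most four. Two closed paths contribute $V_r^*g_r(m)$, with denominators $r^2(1+\kappa)$ and $r^2\kappa(1+\kappa)$. A third contributes $V_r^*g_r(m+r)$, with denominator $-r^2\kappa$. Together with the reversed paths, they give
$$\frac{2}{\kappa r^2}\operatorname{Re}\big\{V_r^*[g_r(m)-g_r(m+r)]\big\},$$
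which is at most cubic in $m$.

4. The remaining terms are
$$\sum_{r=1,2}\frac{\mathcal K_r(m)^2\,(u_{-8+r}-u_{-8})}{r^2(1+\kappa)^2}.$$

The ladder-operator matrix elements give

$$\mathcal K_1^2=-\tfrac92C^2J(2J-1)^2m^4+\dots,\qquad\mathcal K_2^2=\tfrac94C^2J(2J-1)m^4+\dots .$$

The part of the $m^4$ coefficient that depends on $V$ is therefore

$$\frac{135C^2}{2(1+\kappa)^2}\big[(u_{-6}-u_{-8})-120(u_{-7}-u_{-8})\big].$$

The eight levels fix this quantity, because the terms independent of $V$ are already known.

For $k=2,4,6$, the ratios $t_k(7)/t_k(8)$ are $5/8,\,-1/4,\,-13/8$, and the ratios $t_k(6)/t_k(8)$ are $3/10,\,-3/4,\,-3/4$. The bracket thus equals

$$44.3\,t_2(8)p_2(\mathbf n)+148.25\,t_4(8)p_4(\mathbf n)+313.25\,t_6(8)p_6(\mathbf n).$$

None of the weights vanishes, so the chosen directions determine $V$. ∎

## References

[1] S. M. Warner, *NMR Spectroscopy and the Crystal-Field Interaction in Holmium Trifluoride*, thesis, Manchester (1994), arXiv:cond-mat/9404102.

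[2] K. K. Sharma, F. H. Spedding and D. R. Blinde, Phys. Rev. B **24**, 82 (1981). We use the corrected values tabulated in [1].

[3] S. P. Horvath *et al*, arXiv:1809.01058.

[4] S. Mothkuri *et al*, arXiv:2103.09343.

[5] A. Beckert *et al*, Phys. Rev. B **106**, 115119 (2022).

[6] A. Scheie, SciPost Phys. Core **5**, 018 (2022).

[7] X.-L. Qi and D. Ranard, arXiv:1712.01850.

[8] N. Paul, T. Schuster and J. Alicea, arXiv:2611.15859.

[9] C. M. Bender and T. T. Wu, Phys. Rev. **184**, 1231 (1969).

[10] S. Grozdanov and T. Lemut, arXiv:2209.02788.

[11] T. Z. Boulmezaoud, P. Cieutat and A. Daniilidis, SIAM J. Optim. **28**, 2049 (2018); P. Pérez-Aros, D. Salas and E. Vilches, Math. Program. **190**, 561 (2021).

[12] A. Daniilidis and D. Drusvyatskiy, arXiv:2303.16277.

[13] E. D. Sontag, J. Nonlinear Sci. **12**, 553 (2002).

[14] T. Kato, *Perturbation Theory for Linear Operators* (Springer, 1966), chapter II.

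[15] P. Bruno, Phys. Rev. Lett. **96**, 117208 (2006).

[16] J. Bochnak, M. Coste and M.-F. Roy, *Real Algebraic Geometry* (Springer, 1998), chapter 2.
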